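\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}

\title{Arnaud's non-differentiable invariant curve\\ from one explicit weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arnaud constructed a $C^1$ symplectic twist map with an invariant curve that
carries Denjoy dynamics and has corners along exactly one orbit. We give a
short proof of her theorem. Instead of perturbing a Denjoy map, we keep the
map and change the way length is measured on the circle, using a weight given
in closed form. A second explicit weight gives a twist map of class $C^2$.
\end{abstract}

\section{Introduction}

Let $\T=\R/\Z$. A (positive) \emph{symplectic twist map} is a $C^1$
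diffeomorphism $f$ of $\T\times\R$ that is isotopic to the identity, preserves
$dx\wedge dr$, and has a lift whose first coordinate is, for each fixed $x$,
an increasing diffeomorphism of $r\in\R$. As in \cite{A1}, a function $\gamma$
is \emph{$C^1$ at $x$} if $(\gamma(z)-\gamma(y))/(z-y)$ has a finite limit as
$y,z\to x$ with $y\ne z$.

\begin{theorem}[Arnaud \cite{A1}]\label{main}
For every irrational $\alpha$ there is a $C^1$ symplectic twist map $f$ with
an essential invariant curve $\Gamma$, the graph of a function
$\gamma:\T\to\R$, such that:
\begin{enumerate}
\item[(i)] $\Gamma$ contains no periodic point;
\item[(ii)] $f|_\Gamma$ is topologically conjugate to a Denjoy counterexample
of rotation number $\alpha$;
\item[(iii)] $\gamma$ is $C^1$ at every point except along the projection of
one orbit, where it has distinct left and right derivatives.
\end{enumerate}
\end{theorem}

\paragraph{Previous work.}
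Herman \cite{H2} observed that if $\tilde h$ lifts an orientation-preserving
circle homeomorphism, then the graph of $\tilde h-\id$ is invariant under a
twist map that is as smooth as $\tilde h+\tilde h^{-1}$. He used this to put
Denjoy dynamics on a $C^1$ invariant curve of a $C^{3-\varepsilon}$ twist map.
Arnaud \cite{A1} proved Theorem~\ref{main}, which answers the $C^1$ case of a
question of Mather, by making the corners of $\tilde h$ and $\tilde h^{-1}$
cancel. With longer estimates she then obtained a $C^2$ example, close to
integrable, whose curve bounds an instability zone \cite{A2}.

Avila and Fayad \cite{AF} found a $C^1$ twist map with a non-differentiable
invariant curve on which the dynamics is minimal. In recent preprints, Wang
\cite{W1,W2} constructs, for special rotation numbers, $C^\infty$ twist maps
with a Denjoy curve that is non-differentiable along one orbit. These
constructions require arithmetic estimates and a sequence of cutoff scales,
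and their singular points are not corners: the one-sided derivatives do not
exist \cite[Theorem~4]{W2}.

To my knowledge, the simplest proof of Theorem~\ref{main} so far is the
original one. It has four stages:
\begin{enumerate}
\item[(a)] set up a $C^1$ Denjoy map with controlled derivative on the gaps
and on the Cantor set;
\item[(b)] obtain the one-sided slopes from a non-autonomous recursion
$\beta_k=m_k-1/\beta_{k-1}$, and prove that they stay positive and tend to $1$
in both time directions;
\item[(c)] modify the derivative on each half of each gap so as to have these
slopes, while preserving its integral and a uniform bound;
\item[(d)] check that the result is a homeomorphism and, by a case analysis,
that it is $C^1$ at the points of the Cantor set.
\end{enumerate}

\paragraph{What is new.}
We replace these four stages by one formula, the weight \eqref{weight}. No
derivative of the Denjoy map is used. The slopes are explicit rational
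numbers. There are no bump functions, and no integrals to adjust, because the
lengths of the gaps are not prescribed. The new circle map is conjugate to the
old one by definition, and its regularity, on the Cantor set as elsewhere,
follows from the fundamental theorem of calculus.

Section~\ref{proof} is the complete proof of Theorem~\ref{main}.
Section~\ref{ctwo} is a supplement: changing only the weight gives a $C^2$ map,
which recovers the regularity obtained in \cite{A2}.

Herman's observation and Arnaud's idea of cancelling corners remain the basis
of the argument. Conjugating by the distribution function of a measure is a
standard device; see for instance \cite{DKN,KM}. Densities on the gaps, built
from two solutions of one linear recurrence, also appear in \cite{W1,W2}. The
contribution here is the closed-form weights and the short proofs they allow.

\paragraph{The only result used.}
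We need only the existence of the counterexample named in the statement
(\cite{D}; see \cite[Chapter~X]{H1}): \emph{for every irrational $\alpha$ there
are an orientation-preserving $C^1$ diffeomorphism $g$ of $\T$ with rotation
number $\alpha$ and an open arc $I$ whose iterates $g^k(I)$, $k\in\Z$, are
pairwise disjoint and have dense union.} We use $g$ only as a homeomorphism,
that is, as a rotation with one orbit blown up into intervals.

\section{Proof of Theorem \ref{main}}\label{proof}

\paragraph{Step 1. The weight.}
For $k\in\Z$ put
\[
 a_k^\pm=1+2|k|\pm k .
\]
Thus $a^+=(\dots,4,3,2,1,4,7,10,\dots)$, and $a^-$ is its mirror image. Both
sequences are affine on $k\ge0$ and on $k\le0$, and
\begin{equation}\label{seq}
 \frac{a^\pm_{k+1}+a^\pm_{k-1}}{a^\pm_k}=
 \begin{cases}2,&k\ne0,\\ 6,&k=0,\end{cases}
 \qquad\qquad
 \frac{a^+_{k+1}}{a^+_k}-\frac{a^-_{k+1}}{a^-_k}=\frac{2}{a_k^+a_k^-}\ne0 .
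\end{equation}
(The last difference is $\frac3{1+3k}-\frac1{1+k}$ for $k\ge0$, and
$\frac3{1-3k}-\frac1{1-k}$ for $k<0$.) For real $t\ne0$, of sign $\sigma$,
define
\begin{equation}\label{weight}
 \boxed{\;w_k(t)=\frac{a_k^\sigma+|t|}{\bigl(a_k^\sigma+|t|+1/|t|\bigr)^4}\;}
\end{equation}
These functions are positive and continuous on $\R\setminus\{0\}$, and for
$j=\pm1$ they satisfy:
\begin{enumerate}
\item[(W1)] $\sum_k\int_\R w_k(t)\,dt<\infty$;
\item[(W2)] $w_{k+j}(t)/w_k(t)\to1$ as $|k|+|t|\to\infty$;
\item[(W3)] for each $k$ and each sign $\sigma$,
$\;w_{k+j}(t)/w_k(t)\to a^\sigma_{k+j}/a^\sigma_k$ as $t\to0^\sigma$.
\end{enumerate}
Indeed, write \eqref{weight} as $P/Q^4$, so that $Q\ge P\ge1+|k|+|t|$. Then
$w_k(t)\le(1+|k|+|t|)^{-3}$, whose integral is $(1+|k|)^{-2}$. This gives
(W1). Replacing $k$ by $k+j$ changes $P$ and $Q$ by at most $3$, which gives
(W2). It also gives (W3), because $P\to a_k^\sigma$ and $Q\to\infty$ as
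$t\to0^\sigma$.

\paragraph{Step 2. A new coordinate on the circle.}
Take $g$ and $I$ as above, and an orientation-preserving homeomorphism
$e:\R\to I$. On each arc $g^k(I)$, parametrized by $g^k\circ e$, put the
measure $c\,w_k(t)\,dt$. By (W1) we can choose $c>0$ so that the sum $\mu$ of
these measures is a probability measure. It has no atoms, and it has full
support because the union of the arcs is dense. So $H(x)=\mu([0,x])$ defines an
orientation-preserving homeomorphism of $\T$ that sends $\mu$ to Lebesgue
measure. Set
\[
 h=H\circ g\circ H^{-1},\qquad x_k=H\circ g^k\circ e .
\]
Then $(k,t)\mapsto x_k(t)$ is a homeomorphism from $\Z\times\R$ onto an open
set $U\subset\T$, and $h(x_k(t))=x_{k+1}(t)$. Lebesgue measure is
$c\,w_k(t)\,dt$ on the arc $x_k(\R)$, and it gives no mass to
$K=\T\setminus U$. Let $O=\{x_k(0):k\in\Z\}$, which is one orbit of $h$.

For $j=\pm1$ define $D_j$ on $\T\setminus O$ by
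\[
 D_j(x_k(t))=\frac{w_{k+j}(t)}{w_k(t)},\qquad D_j=1\ \text{ on }K .
\]
For every arc $J$, the length of $h^j(J)$ is
$c\sum_k\int_{x_k^{-1}(J)}w_{k+j}(t)\,dt=\int_JD_j(x)\,dx$. So a lift
$\tilde h$ of $h$ satisfies
\begin{equation}\label{ftc}
 \tilde h^{j}(z)-\tilde h^{j}(y)=\int_y^zD_j(x)\,dx
 \qquad(y,z\in\R,\ j=\pm1).
\end{equation}

\paragraph{Step 3. Regularity.}
The function $D_j$ is continuous on $\T\setminus O$. This is clear at points
of $U\setminus O$. If points $x_k(t)$ tend to a point of $K$, they leave every
compact subset of $U$. Hence $|k|+|t|\to\infty$, and $D_j\to1$ by (W2).

Consider the $1$-periodic functions
\[
 \gamma=\tilde h-\id,\qquad
 \varphi=\tilde h+\tilde h^{-1}-2\,\id=\gamma-\gamma\circ h^{-1}.
\]
By \eqref{ftc}, the difference quotients of $\gamma$ are averages of $D_1-1$.
So $\gamma$ is $C^1$ at every point outside $O$. At $x_k(0)$ it has, by (W3),
the one-sided derivatives $a^\pm_{k+1}/a^\pm_k-1$, and these are distinct by
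\eqref{seq}.

Likewise $\varphi$ is an indefinite integral of $D_1+D_{-1}-2$. This function
is continuous on $\T\setminus O$ and vanishes on $K$. By (W3) and \eqref{seq},
its two one-sided limits at $x_k(0)$ agree: both are $0$ if $k\neq0$, and both
are $4$ if $k=0$. It therefore extends continuously to $\T$, and $\varphi$ is
$C^1$.

\paragraph{Step 4. The twist map.}
Following Herman, put
\[
 f(x,r)=\bigl(x+r,\ r+\varphi(x+r)\bigr).
\]
This is the composition of the shears $(x,r)\mapsto(x+r,r)$ and
$(x,r)\mapsto(x,r+\varphi(x))$, which are symplectic $C^1$ diffeomorphisms
isotopic to the identity. Its first coordinate is $x+r$, so it is a twist map.
Since $\varphi\circ h=\gamma\circ h-\gamma$,
\[
 f\bigl(x,\gamma(x)\bigr)=\bigl(h(x),\gamma(h(x))\bigr).
\]
Thus the graph $\Gamma$ of $\gamma$ is invariant, and $f|_\Gamma$ is conjugate
to $h$, hence to $g$. This gives (i) and (ii). The set $O$ is the projection of
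one orbit of $f$, so Step~3 gives (iii). \qed

\medskip
\noindent\emph{Remark.} The map $f$ is also exact symplectic, that is,
$\int_\T\varphi=0$. Indeed, $h$ is absolutely continuous by \eqref{ftc}, so
$\int_\T\gamma\circ h^{-1}=\int_\T\gamma\,(1+\gamma')=\int_\T\gamma$.

\section{Supplement: a weight that gives a $C^2$ map}\label{ctwo}

The following statement is part of \cite[Theorem~1]{A2}. We do not reprove the
other assertions of that theorem, such as closeness to the integrable map or
the existence of an instability zone.

\begin{theorem}\label{second}
In Theorem~\ref{main}, the map $f$ can be taken of class $C^2$.
\end{theorem}

\begin{proof}
Steps 2--4 apply to any positive continuous weights satisfying (W1)--(W3). For
$a>0$ and $s\in\R$, put $s_+=\max(s,0)$ and
\[
 p=(a^2+s_+^2)^{1/2},\qquad \rho=(a^4+s^4)^{1/4},\qquad
 F(a,s)=p\,\rho^{-7/2}.
\]
The function $F$ is $C^1$. We have $a,s_+\le p\le2\rho$ and $a,|s|\le\rho$.
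Replace \eqref{weight} by
\[
 w_k(t)=\frac{F(a_k^\sigma,s)}{|t|},\qquad s=\log|t|,
\]
where $\sigma$ is again the sign of $t$. When $a$ moves from $a_k^\sigma$ to
$a^\sigma_{k\pm1}$, it moves by at most $3$, and each of $a,p,\rho$ changes by
a factor of at most $4$. So in applying the mean value theorem or Taylor's
formula we may evaluate all bounds at $a=a_k^\sigma$. The implied constants
below do not depend on $k$, $\sigma$ or $s$.

\smallskip
\emph{The three properties.} The function $F\le2\rho^{-5/2}$ is homogeneous of
degree $-5/2$, so $\int_\R F(a,s)\,ds=Ca^{-3/2}$ with $C<\infty$. This gives
(W1). Since $|\partial_a\log F|=|a/p^2-\frac72a^3/\rho^4|\le8/p$, we have
\begin{equation}\label{ratio}
 |w_{k\pm1}/w_k-1|\lesssim1/p,
\end{equation}
which gives (W2). Finally, $F(a,s)\sim a|s|^{-7/2}$ as $s\to-\infty$, which
gives (W3). It remains to show that the continuous function $\varphi'$ is
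$C^1$.

\smallskip
\emph{The second derivative on $U\setminus O$.} Let
\[
 L=\partial_s\log F=\frac{s_+}{a^2+s^2}-\frac72\,\frac{s^3}{a^4+s^4}.
\]
Differentiating, we find
\begin{align*}
 |\partial_aL|&=\Bigl|-\frac{2as_+}{(a^2+s^2)^2}+\frac{14a^3s^3}{\rho^8}\Bigr|
   \lesssim\frac{ap}{\rho^{4}},\\
 |\partial_a^2L|&=\Bigl|\frac{s_+(6a^2-2s^2)}{(a^2+s^2)^3}
   +\frac{14a^2s^3(3s^4-5a^4)}{\rho^{12}}\Bigr|\lesssim\frac{p}{\rho^{4}}.
\end{align*}
Write $L_k=L(a_k^\sigma,s)$. From
$\varphi'(x_k(t))=(w_{k+1}+w_{k-1})/w_k-2$ we get
\[
 \frac{d}{ds}\,\varphi'(x_k(t))
 =(L_{k+1}-2L_k+L_{k-1})
 +\sum_{j=\pm1}\Bigl(\frac{w_{k+j}}{w_k}-1\Bigr)(L_{k+j}-L_k).
\]
Both terms are $\lesssim p\rho^{-4}$ in absolute value. For the sum, use
\eqref{ratio}, the bound on $\partial_aL$, and $a\le p$. For the second
difference with $k\ne0$, use the bound on $\partial_a^2L$, since
$a^\sigma_{k-1},a^\sigma_k,a^\sigma_{k+1}$ are in arithmetic progression. For
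$k=0$, use the bound on $\partial_aL$, since $a_0^\sigma=1$. As $|dx/ds|=cF$,
the derivative $\varphi''$ exists and is continuous on $U\setminus O$, and
\[
 |\varphi''|\lesssim p\rho^{-4}/F=\rho^{-1/2}.
\]

\smallskip
\emph{The remaining points.} When a point of $U\setminus O$ tends to a point
of $K\cup O$, we have $|k|+|s|\to\infty$, so $\varphi''\to0$. By the mean value
theorem, $\varphi'$ is $C^1$ on $U$, with $\varphi''=0$ on $O$. Now let
$x\in K$, and recall that $\varphi'=0$ on $K$. For $y\in U$ near $x$, let $z$
be the point of $K$ closest to $y$ in the closed segment from $x$ to $y$. The
mean value theorem between $z$ and $y$ gives
\[
 |\varphi'(y)-\varphi'(x)|=|\varphi'(y)-\varphi'(z)|=o(|y-x|)
 \qquad(y\to x).
\]
So $\varphi''(x)=0$. Hence $\varphi''$ exists and is continuous on $\T$, and
$f$ is $C^2$.
\end{proof}

\end{document}
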